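# A short proof, and a correction, of Tu's theorem on groupoid cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu's theorem compares sheaf cohomology of simplicial spaces with Čech, Haefliger and Moore cohomology and with the Brauer group, and asserts Morita invariance. We derive these comparisons from a cone on labelled simplices and one double complex. The comparison with Moore cohomology and the Morita invariance of Čech cohomology are false in the stated generality. We give counterexamples and prove corrected versions.

## 1. Statement and previous work

Sheaves are abelian. Paracompact spaces and locally compact spaces are Hausdorff.

Let $M$ be a simplicial space. For $x\in M_n$ and a monotone map $f:[k]\to[n]$, write $xf\in M_k$. A sheaf $\mathcal A$ on $M$ is a sequence of sheaves $\mathcal A^n$ on $M_n$ with compatible pullback maps $f^*$. Put $\delta=\sum(-1)^id_i^*$. The groups $H^*(M,\mathcal A)$ are the derived functors of
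$$\Gamma_{\rm inv}\mathcal A=\ker\big(\delta:\mathcal A^0(M_0)\to\mathcal A^1(M_1)\big).$$
Tu's Čech groups $\check H^*(M,\mathcal A)$ are recalled in §2.

A *module* over a topological groupoid $G$ is a bundle $A\to G_0$ of topological abelian groups with a continuous $G$-action. It defines a sheaf on the nerve $G_\bullet$. The sections are the continuous maps $c(g_1,\dots,g_n)\in A_{r(g_1)}$, and $d_0^*c(g_1,g_2,\dots)=g_1c(g_2,\dots)$. A *$G$-sheaf* is a module that is étale over $G_0$.

A *Morita map* is a continuous functor $G'\to G$ such that $G'_0\to G_0$ has a local section near every point and $G'_1\cong G'_0\times_{G_0}G_1\times_{G_0}G'_0$. Every Morita equivalence, given by a bibundle $Z$, is a span of Morita maps from a groupoid with unit space $Z$. Coefficients on the two sides *correspond* if their pullbacks to that groupoid are isomorphic. We allow both arbitrary sheaves, pulled back by inverse image, and modules, pulled back as bundles.

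**Theorem.**

**(a)** If every $M_n$ is paracompact, then $\check H^*(M,\mathcal A)\cong H^*(M,\mathcal A)$ for every sheaf $\mathcal A$.

**(b)** If $G$ is étale and $\mathcal A$ comes from a $G$-sheaf, then $H^*(G_\bullet,\mathcal A)$ is Haefliger's cohomology.

**(c)** Let $G$ be a locally compact group and $A$ a Polish $G$-module, with sheaf $\mathcal A$. Then $\check H^*(G_\bullet,\mathcal A)\cong H^*(G_\bullet,\mathcal A)$. If $G$ is second countable, Moore's groups $H^*_m(G,A)$ satisfy the following.

1. For every $A$, they are the sheaf and Čech cohomology of $G_\bullet$ with coefficients in the sheaf $\mathcal B$ of Borel maps to $A$.
2. For every $A$, they are computed by Tu's complex of continuous cochains, formed with a Milutin cover (§6) in place of an open cover.
3. The inclusion $\mathcal A\subset\mathcal B$ induces $H^*(G_\bullet,\mathcal A)\cong H^*_m(G,A)$ if $A$ is locally isomorphic to a Fréchet space (for example, discrete or Lie), or if $G$ is totally disconnected.

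**(d)** If $G$ is a second countable locally compact groupoid with a Haar system, then $\check H^2(G_\bullet,\mathbb T)\cong H^2(G_\bullet,\mathbb T)\cong{\rm Br}(G)$.

**(e)** Morita equivalent topological groupoids with corresponding coefficients have isomorphic sheaf cohomology. If their nerves are paracompact, they have isomorphic Čech cohomology.

### Relation to the original statement

The original is [Tu, Theorem 1.1]. Second countability is a standing assumption in the definitions of $H_m^*$ [Mo] and ${\rm Br}$ [KMRW]. Parts (a), (b), (d) and the first isomorphism of (c) are thus proved at full strength. The remainder **cannot be proved as printed**.

- Tu asserts (c3) for all Polish modules. Austin and Moore [AM] gave a counterexample, and Example 1 below is another.
- Tu asserts Morita invariance of $\check H^*$ without paracompactness. Example 2 refutes this.
- His Proposition 8.1 also pulls arbitrary sheaves back along non-surjective equivalences. Example 3 shows that this must be excluded. For modules nothing is lost: an equivalence $f$ has a span with legs $p$ and $q\cong fp$, so $A$ and $f^*A$ correspond in our sense.

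### Previous proofs, and what is new

For (a), I know no simpler proof in this generality than Tu's. Its central homotopy lemma is omitted in [BCR, §5] as "highly non-trivial". Part (b) is classical; see [CM, §2]. Comparison theorems for groups appear in [WW], and Morita invariance for Lie groupoids is treated in [TV].

For (c3), the best result I know that covers all $G$ is [AM, Theorem E], for Fréchet or Lie modules. Wigner [Wi] treats finite-dimensional $G$ and modules with his "property F". We do not reprove Wigner's theorem.

The contribution of this paper is the following set of simplifications.

| Part | Previous proof | Proof here |
|---|---|---|
| (a) | Truncated simplicial covers, the refinement homotopy, exact sequences of presheaves, a spectral sequence [Tu] | Lemmas 1 and 2 |
| (c3) | Cocycle regularization, inverse limits, Hilbert's fifth problem, a Hochschild–Serre spectral sequence [AM] | The cone with random labels, and one average |
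| (d) | Six-index cocycles and a gluing computation [Tu] | One formula in the double complex |
| (e) | Iterated limits over covers and a separate sheaf argument [Tu] | The same double complex |

Statement (c2) and Example 2 appear to be new.

Several ingredients are borrowed. The cone is the classical extra-degeneracy argument, a version of which is [Tu, Lemma 7.2]. Lemma 2 adapts [Go, II.5.10]. The doubling trick in §4 is from [TXL], and the exact sequence in §5 is modelled on [BX]. The use of zero-dimensional covers follows Clausen and Scholze [Sc, Lecture III]; see also [Bri].

We use no lemma of [Tu]. Beyond basic topology and sheaf theory on one space, we use the $C^*$-algebraic theorem (K) in §5, which Tu also quotes, and the standard facts (P1)–(P3) in §6.

## 2. The cone and the double complex

Let $Y=(Y_n\to M_n)_{n\ge0}$ be any sequence of continuous surjections. A *labelled $n$-simplex* is a point $x\in M_n$ together with a lift to $Y$ of each of its $2^{n+1}-1$ faces, including $x$ itself. These form a space $N_n=N(Y)_n$, topologized as a subspace of the product. Restricting labels defines face maps. There are three basic cases.

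- If $Y_n=M_n$ for all $n$, then $N=M$.
- Let $M=G_\bullet$ and let $\mathcal U=(U_i)$ be an open cover of $G_0$. Take $Y_0=\coprod U_i$, and $Y_n=G_n$ for $n>0$. Then $N$ is the nerve of the cover groupoid $G[\mathcal U]=\{(i,g,j):r(g)\in U_i,\ s(g)\in U_j\}$.
- Let $\mathcal U$ be a *cover of $M$*, meaning an open cover $(U_i^n)_i$ of each $M_n$. Take $Y_n=\coprod_iU^n_i$. Then $N_n=\coprod_\lambda U_\lambda$. Here $\lambda$ assigns an index to each nonempty $S\subset[n]$, and $U_\lambda$ consists of the $x$ whose $S$-face lies in $U^{|S|-1}_{\lambda(S)}$ for every $S$.

In the third case, $C(\mathcal U)=\Gamma(N_\bullet,\mathcal A)$ is Tu's Čech complex; we suppress inverse images from the notation. The colimit of its cohomology over covers and refinement maps is $\check H^*(M,\mathcal A)$. Tu restricts to a cofinal class of covers. This does not affect our arguments, since we may always refine further.

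Choose set-theoretic sections $\sigma:M_n\to Y_n$. Suppose $x\in M_{n+1}$ and $z\in N_n$ lies over $d_0x$. Define $[x,z]\in N_{n+1}$ by labelling the faces of $x$ that contain the vertex $0$ using $\sigma$, and the other faces using $z$. Then
$$d_0[x,z]=z,\qquad d_{i+1}[x,z]=[d_{i+1}x,d_iz].\tag{1}$$
For $n=0$, the second identity reads $d_1[x,z]=\sigma(d_1x)$.

**Lemma 1.** Every sheaf on $M$ embeds in an injective sheaf $J$ with the following property. Whenever all $Y_n\to M_n$ are étale, $J$ is flabby on each $N_n$, and the sequence
$$0\to\Gamma_{\rm inv}J\to\Gamma(N_0,J)\to\Gamma(N_1,J)\to\cdots$$
is exact.

*Proof.* For $x\in M_m$ and $U\subset M_n$ open, put
$$J_x^n(U)={\rm Map}\big(\{f:[n]\to[m]\text{ monotone}:xf\in U\},\ \mathbb Q/\mathbb Z\big),$$
with $(g^*c)(f)=c(fg)$. A morphism $\mathcal A\to J_x$ is a family of characters $\phi_f$ of the stalks $\mathcal A_{xf}$ satisfying $\phi_{fg}=\phi_f\circ g^*$. It is freely determined by $\phi_{\rm id}$, so
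$${\rm Hom}(\mathcal A,J_x)={\rm Hom}(\mathcal A_x,\mathbb Q/\mathbb Z).$$
Hence $J_x$ is injective, and every sheaf embeds in a product of such sheaves. Étale pullback commutes with products, so it suffices to treat $J_x$.

The group $\Gamma(N_n,J_x)$ consists of all functions on
$$T_n=\{(f,z):z\in N_n\text{ lies over }xf\}.$$
The same description holds over open subsets of $N_n$, which proves flabbiness.

Put $f'=(0,f(0),\dots,f(n))$ and $\kappa(f,z)=(f',[xf',z])$. By (1), $d_0\kappa={\rm id}$ and $d_{i+1}\kappa=\kappa d_i$, while $d_1\kappa$ is constant on $T_0$. So a cocycle $c$ of positive degree equals $\delta(c\circ\kappa)$, and the $0$-cocycles are the constants. The case $N=M$ identifies the constants with $\Gamma_{\rm inv}J_x$. ∎

Fix a resolution $\mathcal A\to J^0\xrightarrow{\partial}J^1\to\cdots$ by such sheaves. For étale $Y$, put
$$K^{p,q}=\Gamma(N_p,J^q),\qquad D=\delta+(-1)^p\partial.$$
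By Lemma 1, the inclusion $\Gamma_{\rm inv}J^\bullet\to{\rm Tot}\,K$ is a quasi-isomorphism. Thus
$$H^*({\rm Tot}\,K)=H^*(M,\mathcal A),\tag{2}$$
compatibly with every refinement map.

This also gives Deligne's formula [De, 5.2.3]. If $\mathcal A\to L^\bullet$ is a resolution whose terms are acyclic on each $M_p$, then naturally
$$H^*(M,\mathcal A)=H^*\big({\rm Tot}\,\Gamma(M_\bullet,L^\bullet)\big).\tag{3}$$
Indeed, let $\mathcal G$ be Godement's functorial flabby resolution. The maps
$$\Gamma(M_p,L)\to\Gamma(M_p,\mathcal GL)\leftarrow\Gamma(M_p,\mathcal G\mathcal A)$$
are quasi-isomorphisms for each $p$. So the right side of (3) is independent of $L$, and for $L=J$ we apply (2). This argument needs only face maps on $L$.

We shall twice use the following observation.

**(∗)** Suppose groups $F(\mathcal U)$ map to a fixed group $H$, compatibly with all refinement maps. If each element of each kernel and cokernel dies under some refinement, then $\varinjlim F(\mathcal U)\cong H$.

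It holds because two covers have a common refinement, so each element of the colimit comes from a single cover.

## 3. Proof of (a)

**Lemma 2.** Assume every $M_n$ is paracompact. Let $\mathcal U$ be a cover of $M$, fix $p$, and let $\mathcal W$ be an open cover of $N_p=\coprod U_\lambda$. Then there is a refinement $\mathcal V\to\mathcal U$ that maps each piece $V_\mu$ of degree $p$ into a member of $\mathcal W$.

*Proof.* Choose locally finite open covers $(P_i^n)_i$ with $\overline{P_i^n}\subset U_i^n$. The resulting family $(P_\lambda)$ in $M_p$ is locally finite, and $\overline{P_\lambda}\subset U_\lambda$.

Each $x\in M_p$ has an open neighbourhood $O_x$ that meets only the finitely many $P_\lambda$ whose closures contain $x$. Shrink $O_x$ so that, for each such $\lambda$, it lies in $U_\lambda$ and its copy in that piece of $N_p$ lies in a member of $\mathcal W$.

Let $\mathcal V$ be $(P_i^p\cap O_x)_{i,x}$ in degree $p$, and $(P_i^n)_i$ in the other degrees. Each $V_\mu$ then has the form $P_\lambda\cap O_x$, as required. ∎

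Put $Q={\rm Tot}\,K/C(\mathcal U)$. We claim that every class in $H^n(Q)$ dies under refinement. Represent it by $w=(w_0,\dots,w_n)$ with $w_p\in K^{p,n-p}$, and let $w_p$ be the first nonzero component. Since $Dw\in C(\mathcal U)\subset K^{\bullet,0}$, we have $\partial w_p=0$.

If $p=n$, then $w\in C(\mathcal U)$ and the class is zero. If $p<n$, then $w_p$ is locally in the image of $\partial$. By Lemma 2, after refinement $w_p=\partial v$ on the whole disjoint union $N_p$. Subtracting $(-1)^pDv$ removes this component. Finitely many such steps prove the claim.

By (2) there is an exact sequence
$$H^{n-1}(Q)\to H^n(C(\mathcal U))\to H^n(M,\mathcal A)\to H^n(Q).$$
Now (∗) proves (a). ∎

## 4. Proofs of (b) and (e)

**Proof of (b).** Haefliger's groups are the derived functors of invariant sections on $G$-sheaves [CM, 2.5]. For $x\in G_0$, put $G^x=r^{-1}(x)$ and
$$I_x(U)={\rm Map}\big(\{g\in G^x:s(g)\in U\},\ \mathbb Q/\mathbb Z\big).$$
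Open bisections act by right translation, making $I_x$ a $G$-sheaf. An equivariant map $E\to I_x$ is a family of characters $\phi_g$ of $E_{s(g)}$ with $\phi_{gh}(e)=\phi_g(he)$. It is freely determined by $\phi_x$. So $I_x$ is injective, and every $G$-sheaf has a resolution $I^\bullet$ by products of such sheaves.

Since $G_n\to G_0$ is étale, $I_x$ pulls back to a flabby sheaf on $G_n$. Its global sections are all functions of composable tuples $(g_0,\dots,g_n)$ with $g_0\in G^x$. In the coordinates $\gamma_i=g_0\cdots g_i\in G^x$, the map $d_i$ omits $\gamma_i$. The cone
$$(\gamma_0,\dots,\gamma_n)\mapsto(x,\gamma_0,\dots,\gamma_n)$$
therefore shows that $\Gamma(G_\bullet,I_x)$ is exact in positive degrees. These properties pass to products. By (3), $H^*(G_\bullet,\mathcal A)=H^*(\Gamma_{\rm inv}I^\bullet)$. ∎

**Proof of (e).** It suffices to treat a Morita map $f:G'\to G$. For a groupoid $R$ over $G$, let $\Phi(R)$ be the sheaf cohomology of $R_\bullet$ with the pulled-back coefficients. This is a contravariant functor of $R$ with two properties.

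*(i) Every projection $R[\mathcal U]\to R$ induces an isomorphism.* The projection is étale in each degree. For either kind of coefficients, the sheaf upstairs is therefore the inverse image of the sheaf downstairs. By Lemma 1, $J^\bullet$ pulls back to a flabby resolution of it. So ${\rm Tot}\,K$ computes $\Phi(R[\mathcal U])$ by (3), and computes $\Phi(R)$ by (2).

*(ii) Any two functors $u_0,u_1:R\to G'$ over $G$ induce the same map.* Since $f$ is fully faithful, they extend to a functor $R[\{R_0,R_0\}]\to G'$ over $G$, where $R_0$ is covered by two copies of itself. The two inclusions of $R$ into this cover groupoid are sections of its projection. By (i), they induce the same map.

Local sections of $f_0$ over a cover $\mathcal U$ give functors over $G$:
$$G'[f^{-1}\mathcal U]\xrightarrow{\ h\ }G[\mathcal U]\xrightarrow{\ g\ }G'\xrightarrow{\ f\ }G.$$
By (i), $\Phi(fg)$ is bijective. By (ii), $\Phi(gh)$ equals the map induced by the projection, so it is also bijective. Hence $\Phi(g)$ is bijective, and so is $\Phi(f)$. The Čech statement follows from (a). ∎

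## 5. Proof of (d)

Write $\mathbb T$ additively. A *twist* over a groupoid $R$ is a topological groupoid $E\to R$ with the same units, such that $E_1\to R_1$ is a locally trivial principal $\mathbb T$-bundle and the product is $\mathbb T$-equivariant in each variable. Isomorphism classes of twists form a group ${\rm Tw}(R)$ under Baer sum. We quote:

**(K)** For $G$ as in (d), ${\rm Br}(G)\cong\varinjlim_{\mathcal U}{\rm Tw}(G[\mathcal U])$, where $\mathcal U$ runs over open covers of $G_0$. This is the main theorem of [KMRW]; see [TXL, §2] for its formulation with covers.

We show that this colimit is $H^2(G_\bullet,\mathbb T)$ for every topological groupoid. Part (d) then follows from (K) and (a).

Form $K$ with $\mathcal A$ the sheaf of continuous maps to $\mathbb T$ and $N$ the nerve of $R=G[\mathcal U]$. Let $K_+\subset{\rm Tot}\,K$ be the subcomplex with $p\ge1$. The quotient computes $H^*(R_0,\mathcal A^0)$, so (2) gives an exact sequence
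$$H^1(R_0,\mathcal A^0)\to H^2(K_+)\to H^2(G_\bullet,\mathbb T)\to H^2(R_0,\mathcal A^0).$$
Classes in the outer groups vanish locally, so they die under refinement. By (∗), it remains to identify $H^2(K_+)$ naturally with ${\rm Tw}(R)$.

A $2$-cocycle in $K_+$ is a pair $(u,v)\in K^{1,1}\oplus K^{2,0}$ with
$$\partial u=0,\qquad \delta u+\partial v=0,\qquad\delta v=0.$$
The local solutions $t\in J^0$ of $\partial t=u$ form an $\mathcal A^1$-torsor. They are thus the local sections of a principal $\mathbb T$-bundle $E_1\to R_1$. For three such sections, define
$$m=v+d_2^*t+d_0^*t'-d_1^*t'',\qquad t(g)\,t'(h)=m(g,h)+t''(gh).\tag{4}$$
We have $\partial m=\partial v+\delta u=0$, so $m$ is a continuous $\mathbb T$-valued function. Changing a section by a $\mathbb T$-valued function changes $m$ by the corresponding term. Hence (4) defines a continuous product, equivariant in each variable.

The two bracketings of a triple product differ by $m_{123}-m_{023}+m_{013}-m_{012}$. The terms involving sections cancel, leaving $\delta v$. So associativity is exactly the equation $\delta v=0$.

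By equivariance, each fibre over a unit contains a unique idempotent, which is an identity by associativity and cancellation. Each element over $g$ has a unique inverse over $g^{-1}$. In local trivializations, identities and inverses are obtained by subtracting continuous functions. Thus $E$ is a twist.

Conversely, take a twist. Since $J^0$ is flabby on $R_1$, every $J^0$-torsor is trivial. So the sheaf of sections of the twist embeds equivariantly in $J^0$, uniquely up to adding some $w\in K^{1,0}$. Define $u=\partial t$, and define $v$ by (4). Both are independent of the local sections, and the computations above show that $(u,v)$ is a cocycle. Adding $w$ changes it by $(\partial w,-\delta w)=-Dw$.

These constructions are mutually inverse. They commute with refinement, and they take sums to Baer sums because (4) is additive. ∎

## 6. Proof of (c)

Each $G^n$ is paracompact, so the first assertion follows from (a). Now let $G$ be second countable. Moore's groups are the cohomology of the complex $\Gamma(G_\bullet,\mathcal B)$ of Borel cochains. Each $\mathcal B^n$ is flabby, by extension by zero. So (3) and (a) prove (c1).

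For the rest, let $\Omega=[0,1)^{\mathbb N}$ with product Lebesgue measure. We use the following standard facts.

- **(P1)** A continuous surjective homomorphism of Polish groups has a Borel section [Ke, 12.17]. Continuous maps from zero-dimensional separable metrizable spaces lift continuously through it [Mi].
- **(P2)** In a zero-dimensional separable metrizable space, disjoint closed sets are separated by a clopen set, and nonempty closed sets are retracts [Ke, §7].
- **(P3)** Let $\tilde A=L^0(G\times\Omega,A)$, with the topology of local convergence in measure and the action $(g\phi)(h,\omega)=\phi(hg,\omega)$. It is a Polish $G$-module, and $(\iota a)(h,\omega)=ha$ embeds $A$ as a closed submodule. For a standard Borel space $Z$, a Borel map $Z\times G\times\Omega\to A$ induces a Borel map $Z\to\tilde A$ [Mo].

A *random section* of $Y\to X$ is a jointly Borel family of sections $(\sigma_\omega)_{\omega\in\Omega}$ such that, for each $x$, almost every $\sigma_\omega$ is continuous at $x$. Call $Y\to X$ a *Milutin map* if it is proper, it has a random section, and $Y$ is zero-dimensional, separable and metrizable. The next statement is a form of Milutin's lemma; compare [Di].

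**Lemma 3.** Every second countable locally compact space $X$ is the target of a Milutin map.

*Proof.* Fix a metric. For each $k\ge1$, choose a locally finite partition of unity $(\rho_{ki})_{i\in\mathbb N}$ with supports of diameter less than $1/k$. Put
$$Y=\{(x,(i_k))\in X\times\mathbb N^{\mathbb N}:x\in{\rm supp}\,\rho_{ki_k}\text{ for all }k\}.$$
This set is closed, and each $i_k$ is bounded over any compact subset of $X$. So $Y\to X$ is proper. Fixing finitely many $i_k$ gives a basis of clopen sets.

Define $\sigma_\omega(x)$ by letting $i_k$ be the least $i$ with $\omega_k<\sum_{j\le i}\rho_{kj}(x)$. It is continuous at $x$ unless some $\omega_k$ equals one of these partial sums, an event of probability zero. ∎

A *Milutin cover* is a sequence $Y=(Y_n\to G^n)$ of Milutin maps. For such a cover, each $N(Y)_p\to G^p$ is a Milutin map: its source is closed in a finite product of the $Y_n$, it is proper, and we may label every face using $\sigma_\omega$.

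Write $C(N,A)$ and $B(N,A)$ for the complexes of continuous and of Borel maps $N_\bullet\to A$. As before, $d_0^*$ includes the action of $g_1$. The following lemma proves (c2).

**Lemma 4.** For a Milutin cover and any Polish module $A$, both maps
$$B(G_\bullet,A)\to B(N,A)\leftarrow C(N,A)$$
are quasi-isomorphisms.

*Proof.* All three complexes have $H^0=A^G$, and all are exact functors of $A$ by (P1). We show that $\iota:A\to\tilde A$ kills their cohomology in positive degrees. Then, for each of them and each $n\ge1$,
$$H^n(A)={\rm coker}\big(H^{n-1}(\tilde A)\to H^{n-1}(\tilde A/A)\big),$$
and the lemma follows by induction on $n$.

Let $c$ be a cocycle of degree $n\ge1$. For $z\in N_{n-1}$ over $(g_1,\dots,g_{n-1})$, put
$$b(z)(h,\omega)=c\big([(h,g_1,\dots,g_{n-1}),z]_\omega\big),$$
where the cone is formed using $\sigma_\omega$. For $G_\bullet$ itself, omit the labels. If $z\in N_n$ lies over $(g_1,\dots,g_n)$, then (1) gives
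$$0=\delta c\big([(h,g_1,\dots,g_n),z]_\omega\big)=hc(z)-b(d_0z)(hg_1,\omega)-\sum_{i=1}^n(-1)^ib(d_iz)(h,\omega).$$
This says $\iota c=\delta b$.

The cochain $b$ is Borel by (P3). If $c$ is continuous and $z_j\to z$, then for every $h$ we have $b(z_j)(h,\omega)\to b(z)(h,\omega)$ for almost every $\omega$. By Fubini's theorem $b(z_j)\to b(z)$ in $\tilde A$, so $b$ is continuous. ∎

**Proof of (c3).** If $G$ is totally disconnected, then $Y_n=G^n$ is a Milutin cover, and each $\mathcal A^n$ is soft by (P2). Lemma 4 and (3) give the result.

Now suppose $A$ is locally isomorphic to a Fréchet space. Fix a Milutin cover $Y$. Its $(q+1)$-fold fibre power $Y^{(q)}$, taken degreewise over $G_\bullet$, is again a Milutin cover. The space $N^{(q)}_p=N(Y^{(q)})_p$ is the $(q+1)$-fold fibre power of $N_p$ over $G^p$.

For $U\subset G^p$ open, let $L^q(U)$ and $L_b^q(U)$ be the groups of continuous and of Borel maps $N_p^{(q)}|_U\to A$. Omitting factors with alternating signs defines a differential $\partial$.

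*We claim that $\mathcal A\to L^\bullet$ and $\mathcal B\to L_b^\bullet$ are acyclic resolutions on each $G^p$.* This suffices. Indeed, by (3) the comparison map is then induced by
$${\rm Tot}\,C(N^{(\bullet)},A)\subset{\rm Tot}\,B(N^{(\bullet)},A),$$
which is a quasi-isomorphism by Lemma 4, applied for each $q$.

The sheaf $L_b^q$ is flabby. The sheaf $L^q$ is soft: given a section near a closed set $F$, use (P2) to cut it off outside a clopen neighbourhood of the preimage of $F$. By properness, this does not change the section near $F$.

Let $\sigma_\omega$ be the random section of $N_p\to G^p$. For $z_1,\dots,z_q$ over $x$, put
$$h_\omega c(z_1,\dots,z_q)=c(\sigma_\omega x,z_1,\dots,z_q).$$
For any fixed $\omega$, this contracts the augmented complex $\mathcal B\to L_b^\bullet$. The complex $\mathcal A\to L^\bullet$ is exact at $\mathcal A$ and $L^0$, because $N_p\to G^p$ is a quotient map.

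It remains to show that a continuous $\partial$-cocycle $c$ of degree $q\ge1$ is a coboundary near any given point $x_0$. On the fibre over $x_0$, the function $h_\omega c$ is continuous for fixed $\omega$. Extend it by (P2) to a continuous function $b_0$, and replace $c$ by $c-\partial b_0$. Now $c$ vanishes over $x_0$.

Choose a closed convex symmetric neighbourhood $V$ of $0$, so small that sums of $q+2$ of its elements can be computed in the Fréchet space. By properness, $c$ takes values in $V$ over some neighbourhood of $x_0$. Over that neighbourhood, put
$$b=\int_\Omega h_\omega c\,d\omega.$$
Over a compact subset of the base, all values of the integrand lie in one compact set. So the integral exists, takes values in $V$, and is continuous by dominated convergence. Integrating $\partial h_\omega c=c$ gives $\partial b=c$. ∎

This completes the proof of the Theorem.

## 7. Counterexamples to the uncorrected statements

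**Example 1: (c3) fails for general Polish modules, even for $G=\mathbb R$.** Let
$$E=\Big\{n\in\mathbb Z^{\mathbb N}:\ \|n\|=\sum_k2^{-k}|n_k|<\infty\Big\}.$$
With this norm, $E$ is a totally disconnected Polish group. The homomorphism $n\mapsto\sum2^{-k}n_k$ maps it continuously onto $\mathbb R$. Let $A$ be the kernel, with trivial action.

Continuous maps from open subsets of $\mathbb R^p$ to $A$ are locally constant. So $\mathcal A^p$ is a constant sheaf on $\mathbb R^p$, and is acyclic. By (3), its simplicial cohomology is that of $A\xrightarrow{0}A\xrightarrow{1}A\xrightarrow{0}\cdots$. Hence $H^2(G_\bullet,\mathcal A)=0$.

A Borel section of $E\to\mathbb R$ gives a Borel $2$-cocycle. If this were a coboundary, there would be a Borel homomorphic section. That section would be continuous [Ke, 9.10], which is impossible since $E$ is totally disconnected. Thus $H^2_m(\mathbb R,A)\ne0$.

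The gap in [Tu, Proposition 6.2] is that an exact sequence of Polish modules need not give an exact sequence of sheaves.

**Example 2: Čech cohomology is not Morita invariant in general.** Let $X=S^1\cup\{a,b\}$. Its proper open sets are the open subsets of $S^1$ together with $U_a=S^1\cup\{a\}$ and $U_b=S^1\cup\{b\}$. Regard $X$ as a groupoid with only units, and let $R=X[\{U_a,U_b\}]$.

Every cover of $X_\bullet$ is refined by the cover equal to $\{U_a,U_b\}$ in each degree. For this cover, all $U_\lambda$ are nonempty and connected. Its Čech complex with coefficients in $\mathbb Z$ is therefore that of a point covered twice in each degree. The cone (1) makes this complex exact in positive degrees. So $\check H^2(X_\bullet,\mathbb Z)=0$.

Taking sections over $U_a$ is taking the stalk at $a$, so $U_a$ is acyclic. The same holds for $U_b$. Parts (e) and (b) and the Mayer–Vietoris sequence give
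$$H^2(R_\bullet,\mathbb Z)=H^2(X,\mathbb Z)=H^1(S^1,\mathbb Z)=\mathbb Z.$$

Cover $R_1=U_a\sqcup U_b\sqcup S^1\sqcup S^1$ by $U_a$, $U_b$ and good covers of the two circles by arcs. Use the trivial cover in the other degrees. Each $N_p$ is then a disjoint union of arcs and copies of $U_a$ and $U_b$, so it is $\mathbb Z$-acyclic. Thus $C(\mathcal U)\to{\rm Tot}\,K$ is a quasi-isomorphism.

The resulting isomorphism onto $H^2(R_\bullet,\mathbb Z)=\mathbb Z$ factors through $\check H^2(R_\bullet,\mathbb Z)$. That group is therefore nonzero, although $R$ and $X$ are Morita equivalent.

**Example 3: non-surjective equivalences and arbitrary sheaves.** Let $G$ be the pair groupoid on $\{0,1\}$, and let $J_1$ be the sheaf of Lemma 1 for the vertex $1$. Then $H^0(G_\bullet,J_1)=\mathbb Q/\mathbb Z$. The inclusion of the object $0$ is an equivalence of groupoids, but it pulls $J_1$ back to zero.
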